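\documentclass[10pt,oneside,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumerate,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
{\theoremstyle{remark}\newtheorem{remark}{Remark}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Om}{\Omega}
\newcommand{\dOm}{{\partial\Omega}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Hh}{\mathcal H^1}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\Ss}{\mathcal S}
\newcommand{\A}{\mathcal A}
\newcommand{\pa}{{\scriptscriptstyle\|}}
\newcommand{\Le}{|\ln\eps|}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Edge pinning in three-dimensional thin films]{Edge pinning in three-dimensional ferromagnetic films with perpendicular anisotropy: rough domains and the exact rate}
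\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Di Fratta, Muratov and Slastikov obtained four reduced energies for thin ferromagnetic films with perpendicular anisotropy, starting from a two-dimensional model with a regularized edge on a simply connected $C^2$ domain. We prove that all four are $\Gamma$-limits of the full three-dimensional micromagnetic energy, without regularization and for a far larger class of cross-sections. The two unclamped limits hold whenever the boundary has finite length. The two clamped limits hold under a logarithmic condition that rules out very thin gaps in the sample. This condition admits all Lipschitz domains, of any topology, as well as fractal ones, and its exponent is sharp. On Lipschitz domains we also compute the next term of the $\Gamma$-expansion in the clamped regimes. It shows that the nonlocal limit is approached only at the rate of the inverse logarithm of the aspect ratio.

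\vspace{4pt}
\noindent{\scriptsize{\sc Mathematics Subject Classification.} 82D40, 49J45, 35C20.}

\noindent{\scriptsize{\sc Key words.} Micromagnetics, thin films, stray field, nonsmooth domains, $\Gamma$-convergence.}
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and motivation}

Ferromagnetic layers a few atoms thick, with the easy axis normal to the layer, are the usual hosts of magnetic skyrmions. In a device the layer is cut to a finite shape, which often has corners, holes or a rough outline. The degree of a spin texture then protects it only if the magnetization is held fixed along the edge. For this reason the existence results for confined skyrmions in \cite{MMSS,MSS} assume a Dirichlet condition on the boundary of a Lipschitz domain. Whether the physical energy produces such a condition, and how accurately, is a question about the stray field near the edge.

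For very small samples the stray field reduces to a local anisotropy, as shown by Gioia and James \cite{GJ}. For soft films, Carbou \cite{Ca} and Kohn and Slastikov \cite{KS} identified a logarithmically enhanced edge term, and Ignat and Kurzke \cite{IK} treated the boundary vortex regime on $C^{1,1}$ domains. For perpendicular anisotropy, Kn\"upfer, Muratov and Nolte \cite{KMN} reduced the three-dimensional energy in a periodic setting. Muratov \cite{Mu} did so for a scalar model in a bounded film, up to an error of the size of the self-energy of the edge. An error of that size is as large as the whole nonlocal limit energy considered below.

The work closest to ours is that of Di Fratta, Muratov and Slastikov \cite{DMS}. They found that a film with perpendicular anisotropy passes through four regimes as it grows: a free boundary, a boundary penalty, a clamped boundary with a local energy, and a clamped boundary with a nonlocal energy. Their starting point is a two-dimensional model in which the magnetization is multiplied by a cutoff near the edge. The domain is simply connected and of class $C^2$, and no rate of convergence is given.

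In this paper we derive these limits from the three-dimensional energy itself. The first two hold on every bounded open set whose boundary has finite length, and cracks give rise to a new term (Theorem \ref{t:pen}). The last two hold under a weak condition on gaps in the sample, which allows arbitrary topology and boundaries of infinite length (Theorem \ref{t:clamp}). One might hope to drop this condition altogether. That is impossible: we find the exact threshold in a family of Jordan domains with one cusp. We also show that the range of parameters cannot be enlarged (Theorem \ref{t:sharp}). Next, we compute the first correction to the clamped limits on every Lipschitz domain, with no nondegeneracy assumption on the minimizers (Theorem \ref{t:rate}). Finally, we extend the four theorems of \cite{DMS} for the regularized model to Lipschitz domains (Theorem \ref{t:reg}).

The proofs rest on an exact identity. Relative to the uniform state, the stray field energy of a planar configuration is the difference of two nonnegative quadratic forms, both monotone in the thickness. The first sees only the in-plane component and causes the pinning. The second is a compact perturbation of the exchange energy. Thus the clamped limits require no expansion at the edge. Behind the identity is the familiar splitting of a fractional seminorm into a regional part and a potential, see, e.g., \cite{BBC}. For the boundary penalty we use a jump formula of the type proved by Poliakovsky \cite{Po1,Po2}, and for the pinning a nonlocal gradient as in \cite{MS}. The first correction is an analogue of the expansions of Robin problems near the Dirichlet limit \cite{BBBT,Og,BO}. To handle the constraint $|m|=1$ in it, we adapt the selection principle of Cicalese and Leonardi \cite{CL}.

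\subsection{Outline}
Section \ref{s:model} introduces the model and its scaling, and section \ref{s:main} states the results. Section \ref{s:aux} collects auxiliary lemmas. The stray field energy is analyzed in section \ref{s:mag}. Section \ref{s:gamma} contains the proofs of $\Gamma$-convergence and the counterexamples, and section \ref{s:rate} the proof of the first order expansion.

\section{The micromagnetic model}\label{s:model}

Lengths are measured in units of the exchange length. The film occupies $\Lambda\Om\times(0,d)$, where $\Om\subset\R^2$ is a bounded open set. We write $m=(m_\perp,m_\pa)\in\Sp^2$ for the magnetization, with in-plane component $m_\perp\in\R^2$ and out-of-plane component $m_\pa\in\R$, and we extend $m$ by zero outside the film. The operators $\nabla$ and $\dv$ act on the in-plane variable $x$, and $z$ is the vertical variable. The energy is
\begin{multline}\label{e:phys}
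\frac1d\int_{\Lambda\Om\times(0,d)}\Big(|\nabla m|^2+|\partial_zm|^2+Q|m_\perp|^2-2Hm_\pa+\kappa\,(m_\pa\dv m_\perp-m_\perp\cdot\nabla m_\pa)\Big)\dd x\dd z\\
+\frac1d\int_{\R^3}|\nabla_{x,z}U|^2\dd x\dd z,
\end{multline}
where $\nabla_{x,z}U$ is the $L^2(\R^3)$ projection of $m$ onto gradient fields. Here $Q$ is the quality factor and $H$ is the applied field. The constant $\kappa$ is the strength of the interfacial Dzyaloshinskii--Moriya interaction (DMI), normalized per unit volume as in \cite{DMS}.

Let $\eps=d/\Lambda$ be the aspect ratio. We fix $\alpha,\beta,\lambda\in\R$ and use the scaling of \cite{DMS}:
\begin{equation}\label{e:scal}
\Lambda^2=\frac{2\pi\nu_\eps}{\eps},\qquad Q=1+\frac{\alpha}{\Lambda^2},\qquad H=\frac{\beta}{\Lambda^2},\qquad \kappa=\frac\lambda\Lambda,\qquad \gamma_\eps:=\nu_\eps\Le .
\end{equation}
The regime is determined by the behavior of $\nu_\eps>0$ as $\eps\to0$.

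We rescale the film to $\Om\times(0,1)$. The stray field energy becomes $\Lambda^2\langle P_\eps m,m\rangle$. Here $P_\eps$ is the orthogonal projection in $L^2(\R^3;\R^3)$ with symbol $\xi\otimes\xi/|\xi|^2$, where $\xi=(k,\zeta/\eps)$ and $(k,\zeta)$ is the variable dual to $(x,z)$. Put $\Pi m:=m_\pa e_3$ and
\begin{align}
\Ss_\eps(m)&:=\frac{2\pi}{\eps}\langle (P_\eps-\Pi)m,m\rangle,\label{e:S}\\
\F(u)&:=\int_\Om\Big(|\nabla u|^2+\alpha|u_\perp|^2-2\beta u_\pa+\lambda\,(u_\pa\dv u_\perp-u_\perp\cdot\nabla u_\pa)\Big)\dd x .\label{e:F}
\end{align}
Since $|m_\perp|^2=1-m_\pa^2$, the energy \eqref{e:phys} equals, up to an additive constant,
\begin{equation}\label{e:E3}
\E_\eps(m):=\int_0^1\F(m(\cdot,z))\dd z+\frac1{\eps^2}\int_{\Om\times(0,1)}|\partial_zm|^2\dd x\dd z+\nu_\eps\big(\Ss_\eps(m)-\Ss_\eps(\chi e_3)\big),
\end{equation}
where $\chi$ is the characteristic function of $\Om$. Functions of $x$ are identified with $z$-independent functions on $\R^2\times(0,1)$. The energy $\E_\eps$ is defined on $H^1(\Om\times(0,1);\Sp^2)$, and it has minimizers by the direct method.

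\section{Mathematical setup and statement of the main results}\label{s:main}

Functions on $\Om$ are extended by zero unless stated otherwise, and $\nabla v$ denotes the gradient inside $\Om$. We write $\delta_hv(x):=v(x+h)-v(x)$. The $L^2$ norms on the sample and on $\dOm$ are denoted by $\|\cdot\|$ and $\|\cdot\|_\partial$. The limit $\eps\to0$ is taken along an arbitrary sequence, and constants do not depend on $\eps$.

\subsection{Film geometry}
We call $\Om$ \emph{Lipschitz} if it is locally the subgraph of a Lipschitz function, and then $n$ denotes its outer normal. Neither $\Om$ nor $\dOm$ has to be connected. We shall use two much weaker conditions.

The first is $\Hh(\dOm)<\infty$. It implies that the zero extension of every bounded $v\in H^1(\Om)$ lies in $SBV(\R^2)$, with jump set $J_v$ contained in $\dOm$ up to an $\Hh$-null set \cite[Proposition 4.4]{AFP}. We denote by $n$ a normal to $J_v$ and by $v^\pm$ the two traces. In particular, the perimeter $P(\Om)=\Hh(J_\chi)$ is finite.

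For the second, let $q\ge1$ and let $\Psi_q(t):=t\ln^q(e+t)$, which is a convex function of $t\ge0$. We say that $\Om$ satisfies the \emph{gap condition} $(G_q)$ if
\begin{equation}\label{e:G}
\int_{\Om\cap(\Om-h)}\Psi_q\Big(\frac{|\delta_hv|}{|h|}\Big)\dd x\le C\big(1+\|\nabla v\|^2\big)
\end{equation}
for all $h\ne0$ and all $v\in H^1(\Om)$ with $|v|\le1$. Since $\Psi_q(t)\le C(1+t^2)$, every $H^1$ extension domain satisfies $(G_q)$ for all $q$. This covers Lipschitz domains and, by \cite{Jo}, uniform domains such as the Koch snowflake. There is also a direct geometric criterion. Let $Y_h$ be the set of $x\in\Om\cap(\Om-h)$ for which the segment $[x,x+h]$ leaves $\Om$. Then $(G_q)$ holds if
\begin{equation}\label{e:Y}
|Y_h|\le C|h|\,|\ln|h||^{-q}\qquad\text{for all small }h .
\end{equation}
Indeed, off $Y_h$ the difference quotient has $L^2$ norm at most $\|\nabla v\|$, and on $Y_h$ it is at most $2/|h|$.

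Our test family consists of the domains
\begin{equation}\label{e:cusp}
\Om_b:=\big((-r_b,r_b)\times(-1,1)\big)\setminus\{x_1\ge0,\ 0\le x_2\le\varphi_b(x_1)\},\qquad b>0 .
\end{equation}
Here $\varphi_b(t):=\exp(-t^{-b})$ for $t>0$, $\varphi_b(t):=0$ for $t\le0$, and $r_b:=(b/(b+1))^{1/b}$, so that $\varphi_b$ is convex on $(-r_b,r_b)$. Each $\Om_b$ is a Jordan domain whose boundary has finite length.

\subsection{The micromagnetic energy}
For $\eps\ge0$ we define
\begin{equation}\label{e:ker}
\omega_\eps(r):=2\pi r\int_0^1(1-s)e^{-\eps rs}\dd s,\qquad K_\eps(x):=\int_0^1\frac{\dd s}{(|x|^2+\eps^2s)^{3/2}} .
\end{equation}
As $\eps\downarrow0$, these increase to $\pi r$ and $|x|^{-3}$. Moreover,
\begin{equation}\label{e:om}
0\le\omega_\eps(r)\le\min\{\pi r,2\pi/\eps\},\qquad 0\le\pi r-\omega_\eps(r)\le2\eps r^2 .
\end{equation}
With $\hat v(k)=\int e^{-ik\cdot x}v(x)\dd x$, we introduce the nonnegative quadratic forms
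\begin{gather*}
[v]_\eps^2:=\int_{\R^2}\omega_\eps(|k|)\,|\hat v|^2\frac{\dd k}{(2\pi)^2},\qquad
A_\eps(v):=\int_{\R^2}\omega_\eps(|k|)\frac{|k\cdot\hat v|^2}{|k|^2}\frac{\dd k}{(2\pi)^2},\\
R_\eps(v):=A_\eps(v)+[v]_\eps^2,\qquad
I_\eps(v):=\frac14\int_\Om\int_\Om K_\eps(x-y)|v(x)-v(y)|^2\dd x\dd y .
\end{gather*}
The forms $A_\eps$ and $R_\eps$ act on $\R^2$-valued fields. The same symbols with two arguments denote the associated bilinear forms. Finally, we set
\begin{equation}\label{e:W}
W_\eps(u):=R_\eps(u_\perp)-I_\eps(u),\qquad E_\eps(u):=\F(u)+\nu_\eps W_\eps(u).
\end{equation}
We shall see that $\E_\eps(u)=E_\eps(u)$ for $z$-independent $u$ of unit length.

Let $F:H^1(\Om;\Sp^2)\to(-\infty,+\infty]$. We say that $\E_\eps$ \emph{converges to} $F$ if the following three statements hold.
\begin{enumerate}[i.]
\item (Compactness) If $\limsup\E_\eps(m_\eps)<\infty$, then a subsequence of $m_\eps$ converges, weakly in $H^1$ and strongly in $L^2(\Om\times(0,1))$, to a $z$-independent $u$ with $F(u)<\infty$.
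\item ($\Gamma$-liminf inequality) If $m_\eps\to u\in H^1(\Om;\Sp^2)$ in $L^2$, then $\liminf\E_\eps(m_\eps)\ge F(u)$.
\item ($\Gamma$-limsup inequality) For each $u\in H^1(\Om;\Sp^2)$ there are $m_\eps\to u$ in $L^2$ such that $\limsup\E_\eps(m_\eps)\le F(u)$.
\end{enumerate}

\subsection{Main results}
The first theorem covers the two regimes in which the edge is not clamped.

\begin{theorem}[Free boundary and boundary penalty]\label{t:pen}
Let $\Om$ be a bounded open set with $\Hh(\dOm)<\infty$, and let $\gamma_\eps\to\gamma\in[0,\infty)$. Then $\E_\eps$ converges to
\begin{equation}\label{e:Fg}
F^\gamma(u):=\F(u)+\gamma\int_{J_u}\Big(\big((u_\perp^+-u_\perp^-)\cdot n\big)^2-(u_\pa^+-u_\pa^-)^2\Big)\dd\Hh+\gamma P(\Om).
\end{equation}
\end{theorem}

For Lipschitz $\Om$ the last two terms add up to $\gamma\int_\dOm((u_\perp\cdot n)^2+|u_\perp|^2)\dd\Hh$, which is the penalty of \cite{DMS} plus a constant. Along a crack, \eqref{e:Fg} favors opposite out-of-plane directions on the two sides.

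The next theorem covers both clamped regimes. The class of clamped configurations is
\[
\A:=\{u\in H^1(\Om;\Sp^2):\ \text{the zero extension of $u_\perp$ lies in }H^1(\R^2;\R^2)\}.
\]

\begin{theorem}[Clamped boundary]\label{t:clamp}
Let $\Om$ be a bounded open set satisfying $(G_q)$ for some $q>1$. Let $\gamma_\eps\to\infty$ and $\nu_\eps\to\nu\in[0,\infty)$. Then $\E_\eps$ converges to
\[
F_\nu(u):=\begin{cases}\F(u)+\nu W_0(u)&\text{if }u\in\A,\\+\infty&\text{otherwise.}\end{cases}
\]
If $\Om$ is Lipschitz, then $\A$ consists of the maps that are equal to $e_3$ or to $-e_3$ on each component of $\dOm$, and for such maps
\begin{multline}\label{e:W0}
W_0(u)=\frac12\int_\Om\int_\Om\frac{\dv u_\perp(x)\dv u_\perp(y)-\nabla u_\pa(x)\cdot\nabla u_\pa(y)}{|x-y|}\dd x\dd y
+\int_\Om\int_\dOm\frac{u_\pa(y)\,n(y)\cdot\nabla u_\pa(x)}{|x-y|}\dd\Hh(y)\dd x\\
+\frac12\int_\dOm\int_\dOm\big(1-u_\pa(x)u_\pa(y)\big)\frac{n(x)\cdot n(y)}{|x-y|}\dd\Hh(x)\dd\Hh(y).
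\end{multline}
\end{theorem}

The first line of \eqref{e:W0} is the nonlocal energy of \cite{DMS}. The second line vanishes if $\dOm$ is connected. Otherwise it is an interaction between oppositely magnetized edges.

Neither the bound on $\nu_\eps$ nor the condition $q>1$ can be removed.

\begin{theorem}[Sharpness]\label{t:sharp}\leavevmode
\begin{enumerate}[(a)]
\item Let $\Om$ satisfy $(G_q)$ for some $q>1$, and let $\nu_\eps\to\infty$. Then $\nu_\eps^{-1}\min\E_\eps\to-\infty$, and minimizers satisfy $\|\nabla m_\eps\|^2+\eps^{-2}\|\partial_zm_\eps\|^2\to\infty$.
\item For $b\le1$ the domain $\Om_b$ satisfies $(G_{1/b})$, so Theorem \ref{t:clamp} applies to it if $b<1$. Now let $\nu_\eps=\nu>0$. If $b=1$ and $\nu$ exceeds a universal constant, then the $\Gamma$-liminf inequality fails at $u=e_3$. If $b>1$, it fails for every $\nu$, and $\min\E_\eps\to-\infty$.
\end{enumerate}
\end{theorem}

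We now determine how fast the clamped limits are approached.

\begin{theorem}[First order correction]\label{t:rate}
Let $\Om$ be Lipschitz. Let $\gamma_\eps\to\infty$ and $\gamma_\eps(\nu_\eps-\nu)\to0$ for some $\nu\ge0$, and let $\mathcal M$ be the set of minimizers of $F_\nu$. Every $u\in\mathcal M$ has a normal derivative in $L^2(\dOm)$. Put
\[
g[u]:=\partial_nu_\perp+\frac\lambda2u_\pa n,\qquad \mathcal J(u):=\int_\dOm\Big(|g[u]|^2-\frac12(g[u]\cdot n)^2\Big)\dd\Hh .
\]
Then $\gamma_\eps(\E_\eps-\min F_\nu)$ converges, in the sense of i--iii, to the functional that equals $-\mathcal J$ on $\mathcal M$ and $+\infty$ elsewhere. In particular,
\begin{equation}\label{e:rate}
\min\E_\eps=\min F_\nu-\frac1{\gamma_\eps}\max_{\mathcal M}\mathcal J+o\Big(\frac1{\gamma_\eps}\Big),
\end{equation}
and every limit of minimizers of $\E_\eps$ maximizes $\mathcal J$ over $\mathcal M$.
\end{theorem}

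For $\nu_\eps=\nu>0$ the correction is of order $1/\Le$. It does occur: for large $\beta$ we have $\mathcal M=\{e_3\}$ and $\mathcal J(e_3)=\lambda^2\Hh(\dOm)/8$, see Remark \ref{r:ex}.

Finally, we return to the model of \cite{DMS}. Let $\eta$ be a nonincreasing Lipschitz function, equal to $1$ on $(-\infty,0]$, positive on $(0,1)$ and zero on $[1,\infty)$. Put $\eta_\eps:=\eta(\dist(\cdot,\Om)/\eps)$, $\Om^\eps:=\{\eta_\eps>0\}$ and $\Ss_0(v):=A_0(v_\perp)-[v_\pa]_0^2$. For $m\in H^1_{\rm loc}(\Om^\eps;\Sp^2)$ with $\eta_\eps\nabla m\in L^2$, let
\begin{multline*}
\mathcal G_\eps(m):=\int_{\Om^\eps}\Big(\eta_\eps^2\big(|\nabla m|^2+\alpha|m_\perp|^2+\lambda(m_\pa\dv m_\perp-m_\perp\cdot\nabla m_\pa)\big)-2\beta\eta_\eps m_\pa\Big)\dd x\\
+\nu_\eps\big(\Ss_0(\eta_\eps m)-\Ss_0(\eta_\eps e_3)\big).
\end{multline*}
This is the energy of \cite{DMS} plus the constant $-\nu_\eps\Ss_0(\eta_\eps e_3)$. On $C^2$ domains that constant is $\gamma_\eps\Hh(\dOm)+O(\nu_\eps)$ by \cite[Lemma 4]{DMS}. Hence the following statement contains Theorems 1--4 of that paper.

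\begin{theorem}[Regularized edge]\label{t:reg}
If $\Om$ is Lipschitz, then Theorems \ref{t:pen} and \ref{t:clamp} also hold for $\mathcal G_\eps$, with convergence of configurations understood for their restrictions to $\Om$.
\end{theorem}

\begin{remark}
The condition $(G_q)$ is sharp in its exponent, but we do not claim that it is necessary. For domains of infinite perimeter we do not locate the transition from a free to a clamped edge. For $\nu_\eps\to\infty$ we prove only the loss of compactness in $H^1$.
\end{remark}

\section{Auxiliary lemmas}\label{s:aux}

The Fourier transform of $(|x|^2+\tau^2)^{-1/2}$ is $2\pi e^{-\tau|k|}/|k|$. For $\eps>0$ we have $K_\eps(x)=2\eps^{-2}(|x|^{-1}-(|x|^2+\eps^2)^{-1/2})$. Hence $\hat K_\eps(0)=4\pi/\eps$ and $\hat K_\eps(0)-\hat K_\eps(k)=2\omega_\eps(|k|)$, which gives
\begin{equation}\label{e:gag}
[v]_\eps^2=\frac14\int_{\R^2}K_\eps(h)\|\delta_hv\|_{L^2(\R^2)}^2\dd h .
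\end{equation}
By monotone convergence this also holds for $\eps=0$. If $v$ vanishes outside $\Om$, it follows that
\begin{equation}\label{e:split}
[v]_\eps^2=I_\eps(v)+\frac12\int_\Om|v|^2V_\eps\dd x,\qquad V_\eps(x):=\int_{\R^2\setminus\Om}K_\eps(x-y)\dd y .
\end{equation}
We also record that
\begin{equation}\label{e:ce}
c_\eps:=\int_{|h|<1}|h|K_\eps(h)\dd h=2\pi\Le+O(1).
\end{equation}
On any bounded open set, a sequence that is bounded in $H^1\cap L^\infty$ is precompact in $L^2$. This follows from Rellich's theorem on interior subsets, and we use it without further mention.

We begin with boundaries of finite length. Part (iii) below is an anisotropic variant of the formulas in \cite{Po1,Po2}.

\begin{lemma}\label{l:len}
Let $\Hh(\dOm)<\infty$ and $\eps<\frac12$. Let $v,v_\eps\in H^1(\Om;\R^N)$ with $|v|,|v_\eps|\le2$.
\begin{enumerate}[(i)]
\item $[v]_\eps^2\le C(\Le+\|\nabla v\|^2)$.
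\item If $v_\eps\rightharpoonup0$ in $H^1(\Om)$, then $[v_\eps]_\eps^2=o(\Le)$.
\item $\Le^{-1}[v]_\eps^2\to\int_{J_v}|v^+-v^-|^2\dd\Hh$. If $N=2$, then $\Le^{-1}A_\eps(v)\to\int_{J_v}((v^+-v^-)\cdot n)^2\dd\Hh$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $e\in\Sp^1$. For $y\in e^\perp$ let $\ell_y:=y+\R e$ and $N(y):=\#(\ell_y\cap\dOm)$. Orthogonal projection is $1$-Lipschitz, so $\int N\dd y\le\Hh(\dOm)$. On almost every line, $v$ is therefore piecewise $H^1$, with at most $N(y)$ jumps. The set of $x\in\ell_y$ for which $[x,x+te]$ meets $\dOm$ has length at most $tN(y)$. Thus
\begin{equation}\label{e:line}
\frac1t\int_{\ell_y}|\delta_{te}v|^2\le t\int_{\ell_y\cap\Om}|\nabla v|^2+4N(y)\sup_{\ell_y}|v|^2 .
\end{equation}
We integrate in $y$ and use the result in \eqref{e:gag} for $|h|<1$, together with \eqref{e:ce}. The part $|h|\ge1$ is bounded. This proves (i).

For (ii), let $l(y)>0$ be the length of the shortest component of $\ell_y\cap\Om$. Then
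\[
\sup_{\ell_y}|v_\eps|^2\le\frac1{l(y)}\int_{\ell_y}|v_\eps|^2+2\int_{\ell_y\cap\Om}|v_\eps||\nabla v_\eps| .
\]
Since $v_\eps\to0$ in $L^2$, the right-hand side tends to zero in measure as a function of $y$. By \eqref{e:line} and dominated convergence, for every $t_0\in(0,1)$ the uniformly bounded functions
\[
\sigma_\eps(e):=\sup_{0<t<t_0}t^{-1}\|\delta_{te}v_\eps\|_{L^2(\R^2)}^2
\]
satisfy $\limsup\sigma_\eps(e)\le Ct_0$. Fatou's lemma in $e$, with \eqref{e:gag} and \eqref{e:ce}, gives $\limsup\Le^{-1}[v_\eps]_\eps^2\le Ct_0$. This proves (ii).

For (iii), let $N=2$ and $M_t(e):=t^{-1}\int_{\R^2}\delta_{te}v\otimes\delta_{te}v\dd x$. By \eqref{e:line} we have $|M_t|\le C\min\{1,1/t\}$. On each of the lines above, $t^{-1}\int_{\ell_y}\delta_{te}v\otimes\delta_{te}v$ tends to the sum of $j\otimes j$ over the jumps $j$ of $v$. Dominated convergence and slicing \cite[Theorem 3.108]{AFP} yield
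\[
M_t(e)\to\int_{J_v}(v^+-v^-)\otimes(v^+-v^-)\,|n\cdot e|\dd\Hh\qquad\text{as }t\to0 .
\]
The matrix kernel $\mathsf K_\tau(h):=\nabla^2(|h|^2+\tau^2)^{-1/2}$ is integrable, with Fourier transform $-2\pi e^{-\tau|k|}k\otimes k/|k|$. Consequently,
\[
A_\eps(v)=2\int_0^1(1-s)\,a_{\eps s}\dd s,\qquad a_\tau:=\frac14\int_{\Sp^1}\int_0^\infty t^2\,\mathsf K_\tau(te):M_t(e)\dd t\dd e .
\]
Now $t^2\mathsf K_\tau(te)$ is $O(1/\tau)$ for $t<\tau$, and it equals $t^{-1}(3e\otimes e-\mathrm{Id})+O(\tau^2t^{-3})$ for $t>\tau$. Hence
\[
a_\tau=\frac14\int_{\Sp^1}\int_\tau^1(3e\otimes e-\mathrm{Id}):M_t(e)\frac{\dd t}t\dd e+O(1).
\]
Since $\frac14\int_{\Sp^1}(3(j\cdot e)^2-|j|^2)|n\cdot e|\dd e=(j\cdot n)^2$, we obtain the limit of $\Le^{-1}A_\eps(v)$. The other limit follows from the identity $[f]_\eps^2=A_\eps(fe_1)+A_\eps(fe_2)$ for scalar $f$.
\end{proof}

The gap condition has two consequences. The first is compactness of the form $I_0$.

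\begin{lemma}\label{l:comp}
Let $\Om$ satisfy $(G_q)$ with $q>1$. For every $\theta>0$ there is $C_\theta$ such that
\begin{equation}\label{e:I}
I_\eps(v)\le I_0(v)\le\theta(1+\|\nabla v\|^2)+C_\theta\|v\|^2\qquad\text{for all }v\in H^1(\Om;\R^3)\text{ with }|v|\le2 .
\end{equation}
If $|u_\eps|\le1$ and $u_\eps\rightharpoonup u$ in $H^1(\Om)$, then $I_\eps(u_\eps)\to I_0(u)$ and $I_0(u_\eps)\to I_0(u)$. If $\Om$ is Lipschitz, then $I_0(v)\le\theta\|\nabla v\|^2+C_\theta\|v\|^2$ for all $v\in H^1(\Om;\R^3)$.
\end{lemma}

\begin{proof}
For $|h|\le\frac12$ and $0\le t\le2/|h|$ we have $t^2\le C|h|^{-1}|\ln|h||^{-q}\Psi_q(t)$. Applying \eqref{e:G} to the components of $v/2$ gives
\[
\int_{\Om\cap(\Om-h)}|\delta_hv|^2\dd x\le C|h|\,|\ln|h||^{-q}(1+\|\nabla v\|^2).
\]
Splitting the integral in $h$ at $|h|=r\le\frac12$, we get
\[
I_0(v)\le C|\ln r|^{1-q}(1+\|\nabla v\|^2)+Cr^{-1}\|v\|^2,
\]
which is \eqref{e:I}. Hence $I_\eps(u_\eps-u)\le I_0(u_\eps-u)\to0$, while $I_\eps(u)\uparrow I_0(u)$. On a Lipschitz domain, extension gives $\int_{\Om\cap(\Om-h)}|\delta_hv|^2\le C|h|^2\|v\|_{H^1}^2$, and the same splitting applies.
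\end{proof}

The second consequence is a criterion for pinning that does not involve traces.

\begin{lemma}\label{l:pin}
Let $\Om$ satisfy $(G_q)$ with $q>1$. Let $v_\eps\rightharpoonup v$ in $H^1(\Om)$, with $|v_\eps|\le1$ and $\int_\Om v_\eps^2V_\eps\dd x=o(\Le)$. Then the zero extension of $v$ lies in $H^1(\R^2)$.
\end{lemma}

\begin{proof}
Fix $s\in(0,1)$. Let $f_\eps:=\operatorname{sgn}(v_\eps)(|v_\eps|-s)_+$, and define $f$ in the same way from $v$. Then $|f_\eps|\le v_\eps^2/s$ and $f_\eps\to f$ in $L^2(\R^2)$. The probability measures $\dd p_\eps:=c_\eps^{-1}|h|K_\eps(h)\dd h$ on the unit disk are radial and concentrate at the origin. Put
\[
D_\eps\phi(x):=2\int\frac h{|h|}\,\frac{\delta_h\phi(x)}{|h|}\dd p_\eps(h).
\]
For $\phi\in C_c^\infty(\R^2)$ we have $D_\eps\phi\to\nabla\phi$ uniformly, and $\int\phi\,D_\eps f_\eps=-\int f_\eps D_\eps\phi$. Therefore $D_\eps f_\eps$ converges in the sense of distributions to the distributional gradient of $f$ on $\R^2$.

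Write $D_\eps f_\eps=G_\eps+G_\eps'$, where $G_\eps$ is the contribution of the pairs with $x,x+h\in\Om$. The function $G_\eps$ vanishes outside $\Om$, and $\int\Psi_q(|G_\eps|/2)\le C$ by Jensen's inequality and \eqref{e:G}. So $G_\eps$ is weakly precompact in $L^1$. On the other hand,
\[
\|G_\eps'\|_{L^1(\R^2)}\le\frac4{c_\eps}\int_\Om|f_\eps|V_\eps\dd x\to0 .
\]
Hence $f\in W^{1,1}(\R^2)$. Its gradient vanishes a.e.\ outside $\Om$, where $f=0$, and is bounded by $|\nabla v|$ in $\Om$. Thus $f$ is bounded in $H^1(\R^2)$ uniformly in $s$, and we let $s\to0$.
\end{proof}

Let now $\Om$ be Lipschitz. For $u\in\A$, the trace of $u_\pa$ lies in $H^{1/2}(\dOm;\{\pm1\})$. It is therefore constant on each of the finitely many components of $\dOm$, see \cite{Br}. This proves the description of $\A$ in Theorem \ref{t:clamp}. We denote by $\sigma\in C_c^\infty(\R^2)$ a function that is equal to the corresponding constant near each component, so that $u-\sigma e_3\in H^1_0(\Om)$. Along a sequence in $\A$ that converges in $H^1$, the same $\sigma$ can be used for all but finitely many terms.

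The last lemma is a regularity statement. It uses three known facts about a bounded Lipschitz set $\Om\subset\R^2$.
\begin{itemize}
\item The inverse $\mathsf G$ of the Dirichlet operator $-\Delta$ is bounded from $W^{-1,4}(\Om)$ to $W_0^{1,4}(\Om)$ \cite[Theorem 0.5]{JK}.
\item If $f\in H^1_0(\Om)$ and $\Delta f\in L^2(\Om)$, then $\|\partial_nf\|_\partial\le C\|\Delta f\|$. This is Ne\v cas' estimate, see \cite[Theorem 4.24]{Mc}.
\item For $\phi\in C_c^\infty(\Om)$ and $f,\psi\in H^1(\Om)$ one has $|\int\phi\,\nabla^\perp\psi\cdot\nabla f|\le C\|\nabla\phi\|\|\nabla\psi\|\|\nabla f\|$. This is Wente's inequality, see \cite[Chapter 3]{He}.
\end{itemize}

\begin{lemma}\label{l:regu}
Let $\Om$ be Lipschitz. Let $w\in\A$ and $f\in L^2(\Om;\R^3)$ satisfy, in the weak sense,
\begin{equation}\label{e:EL}
-\Delta w+f=\mu w,\qquad\mu:=|\nabla w|^2+f\cdot w .
\end{equation}
Then $\mu,\Delta w\in L^2(\Om)$ and $\partial_nw\in L^2(\dOm)$. If a sequence $(w_j,f_j)$ of such pairs converges to $(w,f)$ in $H^1\times L^2$, then $\mu_j\to\mu$ in $L^2(\Om)$ and $\partial_nw_j\to\partial_nw$ in $L^2(\dOm)$.
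\end{lemma}

\begin{proof}
We use the conservation law for maps into spheres, as in H\'elein's proof \cite{He}. The fields $a^{il}:=w^i\nabla w^l-w^l\nabla w^i$ satisfy
\[
(a\cdot\nabla w)^i:=\sum_la^{il}\cdot\nabla w^l=|\nabla w|^2w^i,\qquad\dv a^{il}=w^if^l-w^lf^i\in L^2(\Om).
\]
Let $\|a\|_{\rm div}:=\|a\|+\|\dv a\|$. Such a field extends to $\R^2$ with comparable norm, by solving a Neumann problem outside $\Om$. The Helmholtz decomposition then writes it as $\nabla^\perp\psi$ plus an $H^1$ field. By Wente's inequality, the operator $\mathsf L_av:=\mathsf G(a\cdot\nabla v)$ has norm at most $C\|a\|_{\rm div}$ on $H^1_0$. Since $L^{4/3}\subset W^{-1,4}$, it also has norm at most $C\|a\|$ on $W^{1,4}_0$.

Choose $a_*\in C^\infty(\overline\Om)$ so close to $a$ in $\|\cdot\|_{\rm div}$ that $\mathsf L_{a-a_*}$ has norm less than $\frac12$ on both spaces. The function $v:=w-\sigma e_3\in H^1_0$ satisfies
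\[
v-\mathsf L_{a-a_*}v=\mathsf G\big(a_*\cdot\nabla v+a\cdot\nabla(\sigma e_3)+(f\cdot w)w-f+\Delta\sigma\,e_3\big),
\]
and the argument of $\mathsf G$ lies in $L^2$. The Neumann series converges in both spaces, so $v\in W^{1,4}_0$.

For a sequence as in the statement we have $\|a_j-a\|_{\rm div}\to0$. The same $a_*$ therefore works for large $j$, and the last formula gives $w_j\to w$ in $W^{1,4}$. The claims now follow from \eqref{e:EL} and Ne\v cas' estimate.
\end{proof}

\section{Analysis of the magnetostatic energy}\label{s:mag}

The first proposition makes no assumption on the bounded open set $\Om$.

\begin{proposition}\label{p:red}
Let $\eps>0$.
\begin{enumerate}[(i)]
\item If $u\in L^2(\R^2;\R^3)$, then $\Ss_\eps(u)=A_\eps(u_\perp)-[u_\pa]_\eps^2$.
\item If $u:\Om\to\Sp^2$ is measurable, then
\begin{equation}\label{e:id}
\Ss_\eps(u)-\Ss_\eps(\chi e_3)=W_\eps(u)=A_\eps(u_\perp)+\frac12\int_\Om|u_\perp|^2V_\eps\dd x-I_\eps(u_\pa).
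\end{equation}
\item Let $m\in H^1(\Om\times(0,1);\Sp^2)$, $\overline m:=\int_0^1m\dd z$ and $X:=\eps^{-1}\|\partial_zm\|$. Then
\begin{equation}\label{e:3d}
\Big|\Ss_\eps(m)-\int_0^1\Ss_\eps(m(\cdot,z))\dd z\Big|\le2X\sqrt\eps\,[\overline m]_\eps+2\eps X^2 .
\end{equation}
In particular, if $\eps\nu_\eps\le\frac18$, then
\begin{equation}\label{e:low}
\E_\eps(m)\ge\int_0^1E_\eps(m(\cdot,z))\dd z+\frac12X^2-4\nu_\eps^2\,\eps[\overline m]_\eps^2 .
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Let $p(\zeta)$ be the Fourier transform of the characteristic function of $(0,1)$. With $t=\eps|k|$ we have $|k|^2/|\xi|^2=t^2/(t^2+\zeta^2)$, so
\begin{equation}\label{e:zeta}
\int_\R\frac{|k|^2}{|\xi|^2}|p(\zeta)|^2\frac{\dd\zeta}{2\pi}=\frac t2\int_0^1\int_0^1e^{-t|z-z'|}\dd z\dd z'=\frac\eps{2\pi}\omega_\eps(|k|).
\end{equation}
Up to a term that is odd in $\zeta$, the quantity $|\xi\cdot\hat u|^2/|\xi|^2-|\hat u_\pa|^2$ equals $(|k\cdot\hat u_\perp|^2-|k|^2|\hat u_\pa|^2)/|\xi|^2$. Since $|p|^2$ is even, (i) follows.

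By (i), the left-hand side of \eqref{e:id} is $A_\eps(u_\perp)-[u_\pa]_\eps^2+[\chi]_\eps^2$. We insert \eqref{e:split} and use $1-u_\pa^2=|u_\perp|^2$. This gives the last expression in \eqref{e:id}, and \eqref{e:split} applied to $u_\perp$ shows that it equals $W_\eps(u)$.

For (iii), let $w:=m-\overline m$, so that $\|w\|\le\eps X/\pi$. The symbol of $P_\eps-\Pi$ is a difference of two rank one projections, and its norm is $|k|/|\xi|\le1$. By \eqref{e:zeta},
\[
\|(P_\eps-\Pi)\overline m\|_{L^2(\R^3)}^2\le\frac\eps{2\pi}[\overline m]_\eps^2 .
\]
Since $w$ has zero mean in $z$, the difference in \eqref{e:3d} equals
\[
2\Ss_\eps(\overline m,w)+\Ss_\eps(w)-\int_0^1\Ss_\eps(w(\cdot,z))\dd z .
\]
The first term is at most $4X(\eps/2\pi)^{1/2}[\overline m]_\eps$ in modulus. Each of the other two is at most $2\pi\eps^{-1}\|w\|^2\le2\eps X^2/\pi$. This proves \eqref{e:3d}, and \eqref{e:low} follows from (ii) and Young's inequality.
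\end{proof}

The two remaining propositions concern Lipschitz domains. They are needed only for \eqref{e:W0} and Theorem \ref{t:rate}. Let
\[
\Phi_\eps(x):=2\int_0^1\frac{(1-s)\dd s}{\sqrt{|x|^2+\eps^2s^2}} .
\]
Then $\hat\Phi_\eps=2\omega_\eps/|k|^2\ge0$, and $\Phi_\eps\uparrow|x|^{-1}$ as $\eps\downarrow0$. For $f\in H^1(\Om)$, the zero extension has the distributional derivatives $D_if=\partial_if\dd x-fn_i\,\Hh\llcorner\dOm$. Writing $\Phi_\eps(\rho):=\iint\Phi_\eps(x-y)\dd\rho(x)\dd\rho(y)$ for a measure $\rho$, we have
\begin{equation}\label{e:Phi}
[f]_\eps^2=\frac12\sum_i\Phi_\eps(D_if),\qquad A_\eps(v)=\frac12\Phi_\eps(D_1v_1+D_2v_2)\qquad(\eps>0).
\end{equation}

\begin{proposition}\label{p:edge}
Let $\Om$ be Lipschitz and let $\eps$ be small. There are uniformly bounded, nonnegative, self-adjoint operators $B_\eps$ on $L^2(\dOm;\R^2)$, converging strongly to multiplication by $B:=\mathrm{Id}+n\otimes n$, such that every $v\in H^1(\Om;\R^2)$ satisfies
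\begin{equation}\label{e:R1}
-C\|\nabla v\|\|v\|_\partial\le R_\eps(v)-\Le\langle B_\eps v,v\rangle\le C\|\nabla v\|\big(\|\nabla v\|+\|v\|_\partial\big).
\end{equation}
Moreover, there is $c>0$ such that
\begin{equation}\label{e:R2}
R_\eps(v)\ge c\Le\|v\|_\partial^2-C\|\nabla v\|^2 .
\end{equation}
\end{proposition}

\begin{proof}
Let $\mathcal T_\eps f(x):=(2\Le)^{-1}\int_\dOm\Phi_\eps(x-y)f(y)\dd\Hh(y)$. This operator is self-adjoint and nonnegative on $L^2(\dOm)$. The kernel $\Phi_\eps$ is radially decreasing, and $\int_{-1}^1\Phi_\eps(te_1)\dd t=2\Le+O(1)$. Also, $\Hh(\dOm\cap B_r(x))/(2r)$ is bounded and tends to $1$ as $r\to0$ for a.e.\ $x\in\dOm$. By the layer cake formula, $\mathcal T_\eps1$ is uniformly bounded and tends to $1$ a.e. Schur's test shows that $\mathcal T_\eps$ is uniformly bounded. For continuous $f$ we have $\mathcal T_\eps f-f\mathcal T_\eps1\to0$ uniformly. Hence $\mathcal T_\eps\to\mathrm{Id}$ strongly.

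We expand \eqref{e:Phi}. The terms of $R_\eps(v)$ with both variables on $\dOm$ add up to $\Le\langle B_\eps v,v\rangle$, where
\[
\langle B_\eps v,v\rangle:=\langle\mathcal T_\eps(v\cdot n),v\cdot n\rangle+\sum_{i,l}\langle\mathcal T_\eps(v_ln_i),v_ln_i\rangle .
\]
The terms with both variables in $\Om$ have a sum between $0$ and $C\|\nabla v\|^2$. The mixed terms are bounded by $C\|\nabla v\|\|v\|_\partial$, by the Cauchy--Schwarz inequality with the weights $|x-y|^{-1/2}$ and $|x-y|^{-3/2}$ as in \cite{DMS}. This proves \eqref{e:R1}.

In a chart where $\Om=\{x_2<\varphi(x_1)\}$, the exterior cone condition gives $V_\eps(x_1,\varphi(x_1)-t)\ge c/t$ for $\eps<t<t_0$. Furthermore,
\[
\int|v(x_1,\varphi(x_1)-t)|^2\dd x_1\ge\frac12\int|v(x_1,\varphi(x_1))|^2\dd x_1-t\|\nabla v\|^2 .
\]
We integrate against $\dd t/t$ and sum over finitely many charts. Since $R_\eps(v)\ge\frac12\int|v|^2V_\eps$, this gives \eqref{e:R2}.
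\end{proof}

\begin{proposition}\label{p:cl}
Let $\Om$ be Lipschitz and let $u\in\A$.
\begin{enumerate}[(i)]
\item Formula \eqref{e:W0} holds, and $|W_\eps(u)-W_0(u)|\le C\eps(1+\|\nabla u\|^2)$.
\item For each $\eps\ge0$ there is $N_\eps u\in L^2(\Om;\R^3)$ such that
\[
R_\eps(u_\perp,v_\perp)-I_\eps(u,v)=\int_\Om N_\eps u\cdot v\dd x .
\]
Here $v$ is any function in $H^1(\Om;\R^3)$ if $\eps>0$, and any function in $H^1_0(\Om;\R^3)$ if $\eps=0$. If $u_\eps\in\A$ and $u_\eps\to u$ in $H^1$, then $N_\eps u_\eps\to N_0u$ in $L^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Insert \eqref{e:Phi} into $W_\eps(u)=A_\eps(u_\perp)-[u_\pa]_\eps^2+[\chi]_\eps^2$. This gives the right-hand side of \eqref{e:W0} with $\Phi_\eps(x-y)$ in place of $|x-y|^{-1}$. The last integrand vanishes when $x$ and $y$ lie on the same component of $\dOm$, so dominated convergence yields \eqref{e:W0}.

By \eqref{e:om} we have $0\le R_0(u_\perp)-R_\eps(u_\perp)\le C\eps\|\nabla u\|^2$. Let $\tilde u$ be an $H^1(\R^2)$ extension of $u$ with comparable norm. Since $K_\eps\le K_0$,
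\[
0\le I_0(u)-I_\eps(u)\le[\tilde u]_0^2-[\tilde u]_\eps^2\le C\eps(1+\|\nabla u\|^2).
\]
This proves (i).

For (ii), write $u=w+\sigma e_3$ with $w\in H^1_0$, and let $\eps>0$. By \eqref{e:split},
\[
R_\eps(u_\perp,v_\perp)-I_\eps(u,v)=R_\eps(w_\perp,v_\perp)-[w,v]_\eps+\frac12\int_\Om V_\eps\,w\cdot v\dd x-\int_\Om s_\eps v_\pa\dd x,
\]
where $s_\eps(x):=\frac12\int_\Om K_\eps(x-y)(\sigma(x)-\sigma(y))\dd y$. The first two terms are given by Fourier multipliers that are bounded by $C|k|$ and converge pointwise. For the third, $V_\eps\uparrow V_0\le2\pi/\dist(\cdot,\dOm)$ and Hardy's inequality applies. These three terms therefore define uniformly bounded, strongly convergent operators from $H^1_0$ to $L^2$.

Finally, $s_\eps$ is uniformly bounded and converges pointwise. Near $\dOm$ this holds because $\sigma$ is locally constant. Away from $\dOm$ it follows from Taylor's formula, since $K_\eps$ is even. We define $N_0u$ as the limit of $N_\eps u$, and all the claims follow.
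\end{proof}

\section{Proof of \texorpdfstring{$\Gamma$}{Gamma}-convergence}\label{s:gamma}

We first pass from three dimensions to two.

\begin{lemma}\label{l:32}
Let $\nu_\eps$ be bounded. Suppose that the following hold for maps in $H^1(\Om;\Sp^2)$.
\begin{enumerate}[(a)]
\item $E_\eps(u)\ge\frac12\|\nabla u\|^2-C$ for all $u$ and all small $\eps$.
\item $\liminf E_\eps(u_\eps)\ge F(u)$ whenever $u_\eps\rightharpoonup u$ in $H^1$.
\item $E_\eps(u)\to F(u)$ whenever $F(u)<\infty$.
\end{enumerate}
Then $\E_\eps$ converges to $F$.
\end{lemma}

\begin{proof}
By \eqref{e:om} we have $\eps[\overline m]_\eps^2\le2\pi|\Om|$. Hence \eqref{e:low} and (a) show that $\|\nabla m_\eps\|$ and $\eps^{-1}\|\partial_zm_\eps\|$ are bounded along any sequence of bounded energy. A subsequence then converges, weakly in $H^1$ and strongly in $L^2$, to a $z$-independent $u\in H^1(\Om;\Sp^2)$.

Let $m_\eps\to u$ in $L^2$. The multipliers $\eps\omega_\eps$ are bounded and tend to zero pointwise, so $\eps[\overline m_\eps]_\eps^2\to0$. We pass to a subsequence that realizes the lower limit of the energies and for which $m_\eps(\cdot,z)\to u$ in $L^2(\Om)$ for a.e.\ $z$. By (a) and (b), $\liminf E_\eps(m_\eps(\cdot,z))\ge F(u)$ for such $z$. Fatou's lemma and \eqref{e:low} give $\liminf\E_\eps(m_\eps)\ge F(u)$. This also shows that $F(u)<\infty$ in the compactness statement. By (c) and \eqref{e:id}, the constant sequence is a recovery sequence.
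\end{proof}

In all cases we have $\F(u)\ge\frac34\|\nabla u\|^2-C$ on $H^1(\Om;\Sp^2)$. The terms of $\F$ other than the Dirichlet integral are continuous under weak convergence in $H^1(\Om;\Sp^2)$.

\begin{proof}[Proof of Theorem \ref{t:pen}]
Here $\nu_\eps\to0$. Lemma \ref{l:len}(i) gives
\[
\nu_\eps W_\eps(u)\ge-\nu_\eps[u_\pa]_\eps^2\ge-C\gamma_\eps-C\nu_\eps\|\nabla u\|^2,
\]
which implies (a). If $u_\eps\rightharpoonup u$ in $H^1$, then by Proposition \ref{p:red} and Lemma \ref{l:len}(i) and (ii),
\[
|W_\eps(u_\eps)-W_\eps(u)|=|\Ss_\eps(u_\eps-u,u_\eps+u)|\le[u_\eps-u]_\eps[u_\eps+u]_\eps=o(\Le).
\]
By Lemma \ref{l:len}(iii),
\[
\nu_\eps W_\eps(u)=\frac{\gamma_\eps}{\Le}\big(A_\eps(u_\perp)-[u_\pa]_\eps^2+[\chi]_\eps^2\big)\to F^\gamma(u)-\F(u).
\]
This gives (b) and (c), and Lemma \ref{l:32} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:clamp}]
Condition (a) follows from $R_\eps\ge0$ and \eqref{e:I}. Condition (c) follows by monotone convergence, since $R_0(u_\perp)$ and $I_0(u)$ are finite for $u\in\A$.

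For (b), let $u_\eps\rightharpoonup u$ in $H^1$. We may assume that $E_\eps(u_\eps)\le C$. By Lemma \ref{l:comp}, $I_\eps(u_\eps)\to I_0(u)$, so $\nu_\eps R_\eps(u_{\eps,\perp})\le C$. By \eqref{e:split},
\[
\int_\Om|u_{\eps,\perp}|^2V_\eps\dd x\le2R_\eps(u_{\eps,\perp})\le\frac{C\Le}{\gamma_\eps}=o(\Le).
\]
Lemma \ref{l:pin} shows that $u\in\A$. For fixed $\tau>0$ the form $R_\tau$ is continuous on $L^2$, and $R_\eps\ge R_\tau$ for $\eps<\tau$. Thus
\[
\liminf R_\eps(u_{\eps,\perp})\ge\sup_{\tau>0}R_\tau(u_\perp)=R_0(u_\perp),
\]
and (b) follows. The statements on Lipschitz domains were proved before Lemma \ref{l:regu} and in Proposition \ref{p:cl}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sharp}]
(a) Take a disk $B_{2r}(x_0)\subset\Om$ and a nonzero $\zeta\in C_c^\infty((0,r))$. Let $\tau$ be the unit angular vector field around $x_0$. Put $\vartheta_j:=j\zeta(|x-x_0|)$ and $u_j:=(\tau\sin\vartheta_j,\cos\vartheta_j)\in\A$. The in-plane component is divergence free and supported in $B_r(x_0)$. So \eqref{e:id} gives $W_0(u_j)\le C-I_0(\cos\vartheta_j)$. No subsequence of $\cos\vartheta_j$ converges in $L^2(B_r(x_0))$, and hence $I_0(\cos\vartheta_j)\to\infty$ by the compact embedding of $H^{1/2}$ into $L^2$. Therefore
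\[
\limsup\nu_\eps^{-1}\min\E_\eps\le\inf_jW_0(u_j)=-\infty .
\]
If $\|\nabla m_\eps\|$ and $\eps^{-1}\|\partial_zm_\eps\|$ were bounded along a subsequence of minimizers, then \eqref{e:3d} and \eqref{e:I} would give $\E_\eps(m_\eps)\ge-C(1+\nu_\eps)$. This is a contradiction.

(b) Up to a null set, $\Om_b$ is the union of the two convex sets $\Om_b\cap\{x_2>\varphi_b(x_1)\}$ and $\Om_b\cap\{x_2<0\}$. For a.e.\ $x\in Y_h$, the segment $[x,x+h]$ therefore has one endpoint in each of them, and it meets $\{x_1\ge0\}$. For small $h$ its upper endpoint lies in the rectangle $[-|h|,|\ln|h||^{-1/b}]\times[0,|h|]$. This gives \eqref{e:Y} with $q=1/b$.

Now let $b\ge1$ and $a:=\frac14\Le^{-1/b}$, so that $\varphi_b(4a)=\eps$. Fix $\zeta\in C_c^\infty(B_1)$ with $\zeta=\pi$ on $B_{1/2}$. Put $\vartheta(x):=\zeta((x-2ae_1)/a)$ for $x_2<0$, and $\vartheta(x):=0$ otherwise. Then $u_\eps:=(\sin\vartheta,0,\cos\vartheta)$ lies in $H^1(\Om_b;\Sp^2)$ and tends to $e_3$ in $L^2$. By scale invariance,
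\[
\F(u_\eps)\le\F(e_3)+C_0+o(1)
\]
with a universal $C_0$. We estimate the three terms on the right of \eqref{e:id}.

The in-plane component is tangent to the line $x_2=0$. Its distributional divergence is thus a function bounded by $C/a$ and supported in a disk of radius $a$. Hence $A_\eps(u_{\eps,\perp})\le A_0(u_{\eps,\perp})\le Ca$.

The part of the gap with $x_1<4a$ has area at most $4a\eps$, and $\int K_\eps=4\pi/\eps$. The rest of $\R^2\setminus\Om_b$ lies at distance at least $a$ from the support of $\vartheta$. Hence $\int|u_{\eps,\perp}|^2V_\eps\le Ca$.

Finally, let $x=(x_1,-s)$ with $|x_1-2a|<a/4$ and $\eps<s<a/4$, and let $y\in(x_1-s,x_1+s)\times(s,2s)$. Both points lie in $\Om_b$. We have $u_{\eps,\pa}(x)=-1$, $u_{\eps,\pa}(y)=1$ and $K_\eps(x-y)\ge cs^{-3}$. Hence $I_\eps(u_{\eps,\pa})\ge ca\ln(a/4\eps)$.

Altogether, since $F_\nu(e_3)=\F(e_3)$, there is a universal $c>0$ such that
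\[
\E_\eps(u_\eps)\le F_\nu(e_3)+C_0-c\nu\Le^{1-1/b}+o(1).
\]
This proves the remaining claims.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:reg}]
Let $\mathcal O_\eps:=\Om^\eps\setminus\Om$, so that $|\mathcal O_\eps|\le C\eps$. For bounded $v\in H^1_{\rm loc}(\Om^\eps;\R^3)$ with $\eta_\eps\nabla v\in L^2$, define
\[
\rho_\eps(v):=\Ss_0(\eta_\eps v)-\Ss_\eps(\chi v),\qquad|v|_\eps^2:=\eps^{-1}\|v\|_{L^2(\mathcal O_\eps)}^2+\eps\|\eta_\eps\nabla v\|_{L^2(\Om^\eps)}^2 .
\]
Put $f:=\eta_\eps v\in H^1(\R^2)$ and $r:=f-\chi v$. Then
\[
\rho_\eps(v)=\big(\Ss_0(f)-\Ss_\eps(f)\big)+2\Ss_\eps(f,r)-\Ss_\eps(r).
\]
By \eqref{e:om}, with norms taken over $\R^2$,
\begin{equation}\label{e:rho}
|\rho_\eps(v)|\le C\big(\eps\|\nabla f\|^2+\eps^{-1}\|r\|^2\big)\le C|v|_\eps^2 .
\end{equation}
By polarization, $|\rho_\eps(v,v')|\le C|v|_\eps|v'|_\eps$. Now
\[
\mathcal G_\eps(m)=E_\eps(m|_\Om)+L_\eps(m)+\nu_\eps\big(\rho_\eps(m)-\rho_\eps(e_3)\big),
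\]
where $L_\eps$ is the local part of the energy over $\mathcal O_\eps$. We have $L_\eps(m)\ge\frac12\int_{\mathcal O_\eps}\eta_\eps^2|\nabla m|^2-C\eps$. Condition (a) and \eqref{e:rho} show that $\|\eta_\eps\nabla m_\eps\|$ and $\rho_\eps(m_\eps)$ are bounded along sequences of bounded energy. As a recovery sequence we use a fixed $\Sp^2$-valued $H^1$ extension of $u$, obtained by a bi-Lipschitz reflection across $\dOm$. For this extension $L_\eps\to0$.

If $\nu_\eps\to0$, the theorem now follows from (b) and (c). If $\nu_\eps\to\nu>0$, then limits of sequences of bounded energy lie in $\A$, by (b). It remains to show that $\rho_\eps(m_\eps)-\rho_\eps(e_3)\to0$ whenever $\|\eta_\eps\nabla m_\eps\|\le C$ and $m_\eps\rightharpoonup u\in\A$ in $H^1(\Om)$.

In a Lipschitz chart, $\dist(\cdot,\Om)$ increases along vertical lines above the boundary at a rate between some $c>0$ and $1$. Let $\theta\in(0,1)$. The part of $\mathcal O_\eps$ where this distance exceeds $\theta\eps$ has area at most $C(1-\theta)\eps$. On the rest we have $\eta_\eps\ge\eta(\theta)$, and we integrate along vertical segments. This gives
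\begin{equation}\label{e:layer}
\eps^{-1}\|v\|_{L^2(\mathcal O_\eps)}^2\le C(1-\theta)\|v\|_{L^\infty}^2+C\|v\|_\partial^2+C\eps\,\eta(\theta)^{-2}\|\eta_\eps\nabla v\|_{L^2(\Om^\eps)}^2 .
\end{equation}
Choose $\sigma_\pm\in C_c^\infty(\R^2)$ with disjoint supports, equal to $1$ near the components of $\dOm$ on which $u=\pm e_3$. By \eqref{e:layer} and compactness of the trace,
\[
|m_\eps-(\sigma_+-\sigma_-)e_3|_\eps\to0,\qquad|e_3-(\sigma_++\sigma_-)e_3|_\eps\to0 .
\]
Hence $\rho_\eps(m_\eps)-\rho_\eps(e_3)=-4\rho_\eps(\sigma_+e_3,\sigma_-e_3)+o(1)$. Since the supports are disjoint, \eqref{e:gag} shows that both $\Ss_0(\eta_\eps\sigma_+e_3,\eta_\eps\sigma_-e_3)$ and $\Ss_\eps(\chi\sigma_+e_3,\chi\sigma_-e_3)$ converge to
\[
\frac12\int_\Om\int_\Om\frac{\sigma_+(x)\sigma_-(y)}{|x-y|^3}\dd x\dd y .
\]
Their difference tends to zero, which completes the proof.
\end{proof}

\section{Proof of the first order expansion}\label{s:rate}

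\begin{proof}[Proof of Theorem \ref{t:rate}]
We note that $\gamma_\eps\le C\Le$. By Proposition \ref{p:cl}(i) and the assumption on $\nu_\eps$,
\begin{equation}\label{e:close}
E_\eps(w)=F_\nu(w)+o(1/\gamma_\eps)\qquad\text{uniformly on $H^1$-bounded subsets of }\A .
\end{equation}
Also, $B^{-1}=\mathrm{Id}-\frac12n\otimes n$, so that $\mathcal J(u)=\langle B^{-1}g[u],g[u]\rangle$. Throughout this proof, the brackets denote the inner product of $L^2(\dOm)$.

\medskip\noindent{\sc Step 1. Expansion around a clamped map.}
Formula \eqref{e:W} defines $E_\eps$ as a polynomial of degree two on $H^1(\Om;\R^3)$. For $w\in\A$ put
\[
T_\eps w:=(\alpha w_\perp-\lambda\nabla w_\pa,\ \lambda\dv w_\perp-\beta)+\nu_\eps N_\eps w,
\]
and define $T_0w$ in the same way with $\nu N_0w$. Suppose that $\Delta w\in L^2$, so that $\partial_nw\in L^2(\dOm)$. Green's formula, applied with the test function $\phi w$ for smooth $\phi$, gives $w\cdot\partial_nw=0$. Thus $\partial_nw_\pa=0$. Integrating by parts and using Proposition \ref{p:cl}(ii), we obtain for all $v\in H^1(\Om;\R^3)$
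\begin{equation}\label{e:exp}
E_\eps(w+v)=E_\eps(w)+2\int_\Om(-\Delta w+T_\eps w)\cdot v\dd x+2\langle g[w],v_\perp\rangle+Q_\eps(v)+\nu_\eps R_\eps(v_\perp),
\end{equation}
where
\[
Q_\eps(v):=\int_\Om\big(|\nabla v|^2+\alpha|v_\perp|^2+\lambda(v_\pa\dv v_\perp-v_\perp\cdot\nabla v_\pa)\big)\dd x-\nu_\eps I_\eps(v).
\]
By Lemma \ref{l:comp},
\begin{equation}\label{e:Q}
\tfrac34\|\nabla v\|^2-C\|v\|^2\le Q_\eps(v)\le C\|v\|_{H^1}^2 .
\end{equation}
If $|w+v|=1$, then $2w\cdot v=-|v|^2$.

Let $u\in\mathcal M$. The variations $(u+t\phi)/|u+t\phi|$ with $\phi\in H^1_0\cap L^\infty$ show that $u$ solves \eqref{e:EL} with $f=T_0u$. By Lemma \ref{l:regu}, the corresponding $\mu$ lies in $L^2(\Om)$, and $g:=g[u]$ lies in $L^2(\dOm)$.

\medskip\noindent{\sc Step 2. The $\Gamma$-limsup inequality.}
Let $\psi\in C^\infty(\overline\Om;\R^2)$, and define
\[
u_\eps:=\frac{u+\gamma_\eps^{-1}(\psi,0)}{|u+\gamma_\eps^{-1}(\psi,0)|},\qquad v_\eps:=u_\eps-u .
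\]
Then $\gamma_\eps v_\eps$ is bounded in $H^1$, and its trace converges uniformly to $(\psi,0)$. We use \eqref{e:exp} with $w=u$. The bulk term equals
\[
2\int_\Om(T_\eps u-T_0u)\cdot v_\eps\dd x-\int_\Om\mu|v_\eps|^2\dd x=o(1/\gamma_\eps),
\]
and $Q_\eps(v_\eps)=O(\gamma_\eps^{-2})$. By \eqref{e:R1},
\[
\gamma_\eps\nu_\eps R_\eps(v_{\eps,\perp})=\Le^{-1}R_\eps(\gamma_\eps v_{\eps,\perp})\to\langle B\psi,\psi\rangle .
\]
Together with \eqref{e:close}, this gives
\[
\gamma_\eps\big(\E_\eps(u_\eps)-\min F_\nu\big)\to2\langle g,\psi\rangle+\langle B\psi,\psi\rangle .
\]
We let $\psi\to-B^{-1}g$ in $L^2(\dOm)$. A diagonal argument then yields a recovery sequence with limit $-\mathcal J(u)$.

\medskip\noindent{\sc Step 3. A clamped comparison map.}
Suppose that $\gamma_\eps(\E_\eps(m_\eps)-\min F_\nu)\le C$. By Theorem \ref{t:clamp}, a subsequence converges to some $u\in\mathcal M$. This proves compactness, and also the $\Gamma$-liminf inequality off $\mathcal M$. It remains to prove that inequality when $m_\eps\to u\in\mathcal M$ under the same bound.

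The quantities $\|\nabla m_\eps\|$ and $\eps^{-1}\|\partial_zm_\eps\|$ are bounded, so $\eps[\overline m_\eps]_\eps^2\le C\eps\Le$ by Lemma \ref{l:len}(i). By \eqref{e:low} we can choose a slice $u_\eps:=m_\eps(\cdot,z_\eps)\in H^1(\Om;\Sp^2)$ with
\begin{equation}\label{e:slice}
E_\eps(u_\eps)\le\E_\eps(m_\eps)+C\eps\Le,\qquad\|u_\eps-\overline m_\eps\|\le C\eps .
\end{equation}
In particular, $u_\eps\to u$ in $L^2$.

Let $M>0$ be a constant to be chosen. Let $w_\eps$ be a minimizer of $E_\eps(w)+M\|w-u_\eps\|^2$ over the weakly closed set $\A$. Comparison with $u$ shows that $w_\eps$ is bounded in $H^1$ and, by \eqref{e:close}, that
\[
F_\nu(w_\eps)+M\|w_\eps-u_\eps\|^2\le\min F_\nu+o(1).
\]
Hence $w_\eps\rightharpoonup u$ and $F_\nu(w_\eps)\to F_\nu(u)$. All terms of $F_\nu$ are weakly lower semicontinuous, so the Dirichlet integrals converge. Thus $w_\eps\to u$ strongly in $H^1$.

The map $w_\eps$ solves \eqref{e:EL} with $f_\eps=T_\eps w_\eps+M(w_\eps-u_\eps)$. By Proposition \ref{p:cl}(ii), $f_\eps\to T_0u$ in $L^2$. Lemma \ref{l:regu} then gives
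\[
\mu_\eps\to\mu\ \text{ in }L^2(\Om),\qquad g_\eps:=g[w_\eps]\to g\ \text{ in }L^2(\dOm).
\]
The limit $\mu$ does not depend on $M$.

\medskip\noindent{\sc Step 4. The $\Gamma$-liminf inequality.}
Let $v_\eps:=u_\eps-w_\eps$, so that $-\Delta w_\eps+T_\eps w_\eps=\mu_\eps w_\eps+Mv_\eps$. Then \eqref{e:exp} reads
\[
E_\eps(u_\eps)-E_\eps(w_\eps)=Q_\eps(v_\eps)-\int_\Om\mu_\eps|v_\eps|^2\dd x+2M\|v_\eps\|^2+2\langle g_\eps,v_{\eps,\perp}\rangle+\nu_\eps R_\eps(v_{\eps,\perp}).
\]
The inequality $\|v\|_{L^4}^2\le C\|v\|\|v\|_{H^1}$ gives
\[
\int_\Om\mu_\eps|v_\eps|^2\dd x\le\tfrac14\|\nabla v_\eps\|^2+C(1+\|\mu_\eps\|^2)\|v_\eps\|^2 .
\]
By \eqref{e:Q}, we can therefore fix $M$, depending on $\|\mu\|$, so that for small $\eps$ the first three terms add up to at least $\frac12\|\nabla v_\eps\|^2$. Put $\phi_\eps:=\gamma_\eps v_{\eps,\perp}$. Using \eqref{e:slice}, \eqref{e:close} and $F_\nu(w_\eps)\ge\min F_\nu$, we find
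\begin{equation}\label{e:fin}
\gamma_\eps\big(\E_\eps(m_\eps)-\min F_\nu\big)\ge\frac{\|\nabla\phi_\eps\|^2}{2\gamma_\eps}+\frac{R_\eps(\phi_\eps)}{\Le}+2\langle g_\eps,\phi_\eps\rangle-o(1).
\end{equation}

Since $\gamma_\eps\le C\Le$ and $R_\eps\ge0$, a small multiple of \eqref{e:R2} shows that the first two terms on the right are at least $c(\|\phi_\eps\|_\partial^2+\Le^{-1}\|\nabla\phi_\eps\|^2)$. The left-hand side is bounded above. It follows that
\[
\|\phi_\eps\|_\partial\le C,\qquad\|\nabla\phi_\eps\|\le C\Le^{1/2}.
\]
Let $\psi:=-B^{-1}g$. By \eqref{e:R1}, the nonnegativity of $B_\eps$, and the convergence $B_\eps\psi\to-g$,
\begin{align*}
\frac{R_\eps(\phi_\eps)}{\Le}&\ge\langle B_\eps\phi_\eps,\phi_\eps\rangle-C\Le^{-1/2}\\
&\ge2\langle B_\eps\psi,\phi_\eps\rangle-\langle B_\eps\psi,\psi\rangle-o(1)=-2\langle g,\phi_\eps\rangle-\mathcal J(u)-o(1).
\end{align*}
We insert this into \eqref{e:fin}. Since $\langle g_\eps-g,\phi_\eps\rangle\to0$, we conclude that
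\[
\liminf\gamma_\eps\big(\E_\eps(m_\eps)-\min F_\nu\big)\ge-\mathcal J(u).
\]
Formula \eqref{e:rate}, the attainment of the maximum and the statement on minimizers are now standard consequences of i--iii.
\end{proof}

\begin{remark}\label{r:ex}
Let $u\in\A$ and $v:=u-e_3$. The DMI term of $u$ equals $-2\lambda\int v_\perp\cdot\nabla v_\pa$. Moreover, $2(1-u_\pa)=|v|^2$ and $W_0(u)\ge-I_0(v)$. By Lemma \ref{l:comp},
\[
F_\nu(u)-F_\nu(e_3)\ge\tfrac12\|\nabla v\|^2+(\beta-C)\|v\|^2,
\]
with $C$ independent of $\beta$. For $\beta>C$ we thus have $\mathcal M=\{e_3\}$ and $g[e_3]=\lambda n/2$. If $\nu_\eps=\nu>0$, then \eqref{e:rate} becomes
\[
\min\E_\eps=-2\beta|\Om|-\frac{\lambda^2\,\Hh(\dOm)}{8\nu\Le}+o\Big(\frac1{\Le}\Big).
\]
So the logarithmic rate cannot be improved, even for a disk.
\end{remark}

\end{document}
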